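\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1:}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}:}

\title[A Short Proof of $\Sigma^1_1$-Completeness of Decomposability]{A Short
Proof that Decomposability of Torsion-Free Abelian Groups is Analytic-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Riggs's theorem that decomposability of torsion-free
abelian groups of infinite rank is $\Sigma^1_1$-complete for computable groups
and $\boldsymbol{\Sigma^1_1}$-complete for countable groups. The group we attach
to a tree has the nodes as a basis and three kinds of generators. A path through
the tree gives a projection, and if there is no path then every endomorphism is
a scalar. We also reprove the $\Sigma^0_3$-completeness of the problem in finite
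rank.
\end{abstract}

\maketitle

\section{Introduction}

We call a countable group \textit{computable} when its elements can be numbered
so that the group operation becomes a computable function. The programs that
compute groups with a given property form the \textit{index set} of that
property, and the complexity of this set limits how simple a description the
property can have.

Downey and Melnikov~\cite{DMe} showed that the direct sums of subgroups of $\Q$
have an arithmetical index set. Other questions about torsion-free abelian
groups are much harder. Hjorth~\cite{Hj} proved that isomorphism of these groups
is not Borel, Downey and Montalb\'an~\cite{DMo} that it is analytic-complete,
and Paolini and Shelah~\cite{PS1} that it is Borel complete. Our subject is the
following property.

\head{Definition 1.1} An abelian group $G$ is \textit{decomposable} if
$G=A\oplus B$ for some nonzero subgroups $A$ and $B$. Equivalently, $G$ has an
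idempotent endomorphism other than $0$ and $1$.
\medskip

Riggs~\cite{Ri} determined its complexity. For torsion-free abelian groups, he
proved that:
\smallskip

1) in finite rank, the index set of decomposability is $\Sigma^0_3$-complete,

2) in infinite rank, this index set is $\Sigma^1_1$-complete, and

3) the countable decomposable groups of infinite rank form a
$\boldsymbol{\Sigma^1_1}$-complete set.
\smallskip

His main theorem, (2) and (3), rests on turning a tree into a group that
decomposes exactly when the tree has a path. The construction uses two auxiliary
sequences of basis elements, nine families of primes, and four further steps for
each node. The verification uses types, chains of links, and congruences modulo
infinitely many primes. Harrison-Trainor and Ho~\cite{HH} adapted it to the
cancellation problem. They analyze endomorphisms and avoid the congruences, but
they keep the auxiliary elements and eight of the nine families.

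The proof given here has no auxiliary elements, types or links, and it uses three
families of primes. In the vector space spanned by the nodes, we force every
endomorphism to be scalar on the differences of nodes of equal length. After
this scalar is subtracted, an endomorphism is just a choice of one vector for
each level of the tree, and these vectors can be nonzero only if there is a path.
Conversely, collapsing the tree onto a path is a projection of the group.

Several ingredients are borrowed. Marking the nodes and edges of each level by
primes comes from \cite{Hj} and \cite{DMo}. Prescribing infinite divisibility to
obtain rigidity is classical (see \cite{Fu}), and primes indexed by the elements
of a free group are also used in~\cite{PS1}. The plan of letting a path
supply a complement to a rigid subgroup is Riggs's, and the path is recovered
from a coefficient identity, $(*)$ below, that appears in both \cite{Ri}
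and~\cite{HH}. Our contribution is the choice of the rigid subgroup inside the
group of the tree itself, which makes the rest of the machinery unnecessary.

After recalling some facts from logic, we prove one lemma on endomorphisms and
use it to build indecomposable groups. We then prove (1) in Section~5, and (2)
and (3) in Section~6. Section~5 is included for completeness and is not used in
the proof of the main theorem.

\section{Some Facts about Complexity}

We identify a group with domain $\omega$ with its addition table, a point of the
Polish space $\omega^{\omega\times\omega}$. A set of numbers is $\Sigma^1_1$ if
it is defined by a formula $(\exists f\in\omega^\omega)\,R$ with $R$
arithmetical. A set of tables with such a definition is analytic, or
$\boldsymbol{\Sigma^1_1}$. Completeness refers to computable reductions for sets
of numbers, and to continuous reductions from subsets of $\omega^\omega$ for
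sets of tables.

A \textit{tree} is a subset of $\omega^{<\omega}$ closed under initial segments.
A \textit{path} through it is a $\pi\in\omega^\omega$ whose initial segments
$\pi{\upharpoonright}n$ all lie in the tree. We write $|\sigma|$ for the length
of $\sigma$, and $\sigma^-$ for a nonempty $\sigma$ with its last entry removed.
We use three standard facts.

\begin{itemize}
\item[(a)] The set $\{n: W_n\text{ is cofinite}\}$ is $\Sigma^0_3$-complete,
where $W_n$ is the $n$th computably enumerable set \cite[Chapter 14]{Ro}.
\item[(b)] For every $\Sigma^1_1$ set $S\subseteq\omega$ there is a uniformly
computable sequence of trees $T_n$ such that $n\in S$ iff $T_n$ has a path
\cite[Chapter 16]{Ro}.
\item[(c)] For every analytic $S\subseteq\omega^\omega$ there is a continuous
map $z\mapsto T_z$ into trees such that $z\in S$ iff $T_z$ has a path
\cite[27.1]{Ke}.
\end{itemize}

\head{Remark 2.1} Suppose we are given an enumeration of generators for a nonzero
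subgroup $G$ of a fixed computable $\Q$-vector space. We can then list $G$
without repetitions as $g_0,g_1,\dots$, and locate $g_i+g_j$ by searching the
list. This computes an addition table for $G$, uniformly in the enumeration.

\section{Background from Algebra}

Let $V$ be a $\Q$-vector space with a fixed countable basis, and let $F$ be the
subgroup of vectors with integer coordinates. For $U\subseteq F$, write $\Q U$
for its span in $V$. If $F\subseteq G\subseteq V$, every endomorphism of the
group $G$ extends uniquely to a linear map of $V$, and we identify the two.

Choose a direct summand $U_p$ of $F$, possibly zero, for each prime $p$, and put
$$G=\big\langle\, F,\ u/p^k \ :\ p\text{ prime},\ u\in U_p,\ k\in\omega\,
\big\rangle\subseteq V.$$

\head{Lemma 3.1} Every endomorphism $\varphi$ of $G$ maps each $\Q U_p$ into
itself.

\step{Proof} Write $F=U_p\oplus C$, and let $\rho$ be the projection of $V$ onto
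$\Q C$ with kernel $\Q U_p$. Since $\rho$ maps $F$ into $F$ and kills the
generators $u/p^k$ with $u\in U_p$, the coordinates of every vector in $\rho(G)$
have denominators prime to $p$. For $u\in U_p$ we have
$\rho\varphi(u)/p^k=\rho\varphi(u/p^k)\in\rho(G)$ for all $k$. Hence
$\rho\varphi(u)=0$. \qed

\section{A Family of Indecomposable Groups}

Call $a\in F$ \textit{primitive} if its coordinates have greatest common divisor
$1$. In that case B\'ezout's identity gives a homomorphism $F\to\Z$ sending $a$
to $1$, so $\Z a$ is a direct summand of $F$. Let $G$ be as in Section~3.

\head{Proposition 4.1} Let $K$ be a subspace of $V$ such that, for every
primitive $a\in K$, the group $\Z a$ is one of the $U_p$. Then each endomorphism
$\varphi$ of $G$ acts on $K$ as multiplication by a rational number.

\step{Proof} Every nonzero vector of $K$ is a multiple of a primitive one, so by
Lemma~3.1 it is an eigenvector of $\varphi$. The sum of two eigenvectors with
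different eigenvalues is a nonzero vector that is not an eigenvector. So only
one eigenvalue occurs on $K$. \qed
\medskip

The only idempotent scalars are $0$ and $1$. Taking $K=V$ therefore gives
indecomposable groups of every nonzero countable rank. In Section~6 we will use
a smaller $K$, which leaves room for the projections that come from paths.

\section{Groups of Finite Rank}

\head{Theorem 5.1} (Riggs) The index set of decomposable torsion-free abelian
groups of finite rank is $\Sigma^0_3$-complete.

\step{Proof} Being an index of a torsion-free abelian group $G$ is $\Pi^0_2$.
Such a group is decomposable of finite rank iff there are a maximal independent
set $b_1,\dots,b_s$ and a number $0<t<s$ with the following property: whenever
$g\in G$ and $dg=\sum_{i\le s}c_ib_i$ for integers $d\ne0$ and $c_i$, some
$h\in G$ satisfies $dh=\sum_{i\le t}c_ib_i$. This says that the projection onto
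the first $t$ coordinates preserves $G$. The conditions on $b_1,\dots,b_s$ are
$\Pi^0_2$, so the index set is $\Sigma^0_3$. For hardness we follow Riggs in
reducing cofiniteness to groups of rank~2.

\step{Construction} Fix a computable increasing sequence of primes $\ell_k>k^3$,
and put $w_k=(1,k)$. Let $G_n\subseteq\Q^2$ be generated by $\Z^2$, all the
vectors $w_k/\ell_k$, and the groups $\ell_k^{-1}\Z^2$ for $k\in W_n$. By
Remark~2.1 these groups are uniformly computable.

\step{Verification} Suppose $W_n$ is cofinite. The group $\Lambda$ generated by
$\Z^2$ and the $w_k/\ell_k$ with $k\notin W_n$ is free on two elements
$b_1,b_2$. Also $N\Lambda\subseteq\Z^2$, where $N=\prod_{k\notin W_n}\ell_k$. If
$k\in W_n$, then $\ell_k$ is prime to $N$, so
$\ell_k^{-1}\Lambda\subseteq\Lambda+\ell_k^{-1}\Z^2\subseteq G_n$. Hence
$G_n=Rb_1\oplus Rb_2$, where $R=\langle 1,\ 1/\ell_k:k\in W_n\rangle$.

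Suppose $W_n$ is coinfinite. We show that every endomorphism $\varphi$ is scalar,
and we may assume that its matrix has integer entries. If $k\notin W_n$, then
$\det(w_k,g)$ has denominator prime to $\ell_k$ for every generator $g$, and so
for every $g\in G_n$. Taking $g=\varphi(w_k/\ell_k)$, we find that $\ell_k$
divides $P(k)=\det(w_k,\varphi w_k)$. Now $P$ is an integer polynomial of degree
at most $2$ and $\ell_k>k^3$, so $P(k)=0$ for all large $k\notin W_n$. Thus
$P=0$, every $w_k$ is an eigenvector, and $\varphi$ is scalar.

So $G_n$ is decomposable iff $W_n$ is cofinite, and (a) applies. \qed

\section{Groups of Infinite Rank}

\head{Theorem 6.1} (Riggs) The decomposable torsion-free abelian groups of
infinite rank with domain $\omega$ form a $\boldsymbol{\Sigma^1_1}$-complete
set, and the index set of the computable ones is $\Sigma^1_1$-complete.

\step{Proof} Being a torsion-free abelian group of infinite rank is an
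arithmetical property of the table. Decomposability asserts the existence of a
function that is additive, idempotent, and different from $0$ and $1$. This
gives both upper bounds.

For hardness, we turn a tree $T$ into a group $G_T$ that is decomposable iff $T$
has a path. We first add to $T$ all strictly decreasing strings. This creates no
path, since a path through the union of two trees is a path through one of them.
Now $T$ has nodes of every length, and it contains $\langle0\rangle$ and
$\langle1\rangle$.

\step{Construction of $G_T$} Let $V$ have basis $\{x_\sigma:\sigma\in T\}$, and
let $K$ be the subspace spanned by the differences $x_\sigma-x_\tau$ with
$|\sigma|=|\tau|$. Equivalently, a vector lies in $K$ iff its coordinates sum to
zero on each level of $T$.

Computably and independently of $T$, choose distinct primes $p_n$, $q_n$, $r_a$,
where $n\in\omega$ and $a$ ranges over the formal integer combinations of the
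symbols $x_\sigma$, $\sigma\in\omega^{<\omega}$. Let $G_T\subseteq V$ be
generated by the following elements, for all $k\ge0$:
\begin{align*}
&(1)\quad x_\sigma/p_n^k
  &&\text{for $\sigma\in T$ with $|\sigma|=n$,}\\
&(2)\quad (x_\tau-x_{\tau^-})/q_n^k
  &&\text{for $\tau\in T$ with $|\tau|=n+1$,}\\
&(3)\quad a/r_a^k
  &&\text{for primitive $a\in K$.}
\end{align*}

This is a torsion-free group of infinite rank. It has the form considered in
Section~3, with $U_p$ generated by the numerators listed for the prime $p$.
Indeed, each $U_p$ is a direct summand of $F$. In (1) it is generated by part of
the basis. In (2) the $x_\sigma$ with $|\sigma|\ne n+1$ generate a complement.
In (3) it is generated by a primitive vector.

\step{Verification} Suppose $T$ has a path $\pi$. Define a linear map $\theta$
on $V$ by
$$\theta(x_\sigma)=x_{\pi{\upharpoonright}|\sigma|}.$$
It sends each generator of the form (1) or (2) to a generator of the same form,
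and it kills $K$, hence all generators of the form (3). So $\theta$ is an
endomorphism of $G_T$. It is idempotent, fixes $x_\emptyset$, and kills
$x_{\langle0\rangle}-x_{\langle1\rangle}$. Therefore $G_T$ is decomposable.
\medskip

Now suppose $T$ has no path, and let $\varphi$ be an endomorphism of $G_T$. By
Proposition~4.1, $\varphi$ acts on $K$ as some scalar $\lambda\in\Q$. The linear
map $\psi=\varphi-\lambda$ of $V$ kills $K$, so $\psi(x_\sigma)$ depends only on
$n=|\sigma|$. Call this vector $v_n$. By Lemma~3.1, $\psi$ preserves
$\Q U_{p_n}$ and $\Q U_{q_n}$. Applying $\psi$ to a numerator from (1) and to a
numerator from (2), we obtain finite sums over nodes of $T$,
$$v_n=\sum_{|\sigma|=n}c_\sigma x_\sigma\qquad\text{and}\qquad
v_{n+1}-v_n=\sum_{|\tau|=n+1}d_\tau\,(x_\tau-x_{\tau^-}).$$
In the second equation, the coordinates on level $n+1$ give $d_\tau=c_\tau$.
The coordinates on level $n$ then give
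\begin{equation}
c_\sigma=\sum_{\tau^-=\sigma}c_\tau .\tag{$*$}
\end{equation}
Thus every node with a nonzero coefficient has a child in $T$ with a nonzero
coefficient. Since $T$ has no path, all the $c_\sigma$ vanish. Hence $\psi=0$
and $\varphi=\lambda$. If $\varphi$ is idempotent, then $\lambda$ is $0$ or $1$,
so $G_T$ is indecomposable.
\medskip

Finally, the generators (1)--(3) can be enumerated from $T$, inside the fixed
vector space with basis $\{x_\sigma:\sigma\in\omega^{<\omega}\}$. By Remark~2.1,
a single oracle program computes an addition table for $G_T$ from any tree $T$.
So $T\mapsto G_T$ is continuous, and an index for $G_T$ can be computed from an
index for $T$. Facts (b) and (c) finish the proof. \qed
\medskip

The same groups yield two results of Paolini and Shelah (see \cite{PS2}). A group
is \textit{endorigid} if its endomorphism ring is $\Z$, and \textit{rigid} if
its only automorphisms are $\pm1$.

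\head{Corollary 6.2} The endorigid and the rigid torsion-free abelian groups
with domain $\omega$ each form a complete co-analytic set.

\step{Proof} Both sets are co-analytic by definition. If $T$ has a path, then
$2\theta-1$ is an automorphism of $G_T$ that is not a scalar. If $T$ has no path,
every endomorphism is a rational scalar $\lambda$. Were the denominator of
$\lambda$ divisible by a prime $p$, the group $G_T$ would be $p$-divisible. In
the proof of Lemma~3.1 this would force $\rho(G_T)=0$, that is, $U_p=F$, which is
false for every $p$. So $\lambda\in\Z$, and $G_T$ is endorigid and rigid. \qed

\end{document}
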